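\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\SK}{\operatorname{SK}_1}
\newcommand{\Nrd}{\operatorname{Nrd}}
\newcommand{\Trd}{\operatorname{Trd}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\chr}{\operatorname{char}}
\newcommand{\THH}{\operatorname{THH}}
\newcommand{\HH}{\operatorname{HH}}
\newcommand{\TC}{\operatorname{TC}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\fib}{\operatorname{fib}}
\newcommand{\ov}{\overline}
\newcommand{\QZ}{\mathbb Q_p/\mathbb Z_p}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\SP}{\mathbb S[P]}
\newcommand{\T}{\mathbb T}
\newcommand{\cT}{\mathcal T}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\ph}{\varphi}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
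\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\title{$\SK$ of wild division algebras in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is proved that Platonov's Congruence Theorem holds for every division algebra over a henselian field of cohomological dimension at most three. No assumption is made on the ramification, the defect, the rank of the valuation or the characteristic, and the bound three is sharp. For such an algebra of prime power index, $\SK$ is shown to coincide with $\SK$ of the associated graded algebra and of the residue algebra. This reduces Suslin's vanishing conjecture for any henselian field to its residue field, and proves it when the residue field is separably closed or has dimension at most two. The main tool is a bound on the topological cyclic homology of a noncommutative valuation ring.
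\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $D$ be a division algebra of finite dimension over its center $F$, where $F$ carries a henselian valuation. Write $D^{(1)}$ for the kernel of the reduced norm, $D'$ for the commutator subgroup of $D^*$, and $M_D$ for the maximal ideal of the valuation ring of $D$. Valuation theory gives access to the reduced Whitehead group $\SK(D)=D^{(1)}/D'$ through the inclusion
\begin{equation}\label{cong}
(1+M_D)\cap D^{(1)}\ \subseteq\ D',
\end{equation}
known as the Congruence Theorem. Platonov \cite{Pl} proved it for tame algebras over complete discretely valued fields. Hazrat and Wadsworth proved it for all tame $D$ and deduced that $\SK(D)\cong\SK(\gr(D))$ (\cite{HW}, Th.~B.1 and Th.~4.8). Their arguments do not reach wild algebras. For these, $\gr(D)$ may be commutative, and it may have smaller dimension than $D$.

Suslin \cite{Su} conjectured that $\SK$ vanishes over fields of cohomological dimension at most three. (This is not his conjecture on generic nontriviality, which is the subject of \cite{Gen}.) The vanishing is known in dimension two \cite{Y}, and in index four away from characteristic $2$ by work of Rost and Merkurjev \cite{Me}. Bhaskhar \cite{Bh} obtained it for certain algebras of prime exponent over function fields of $p$-adic curves. Over henselian fields, Soman \cite{So} used the graded theory to prove it for algebras of $\ell$-power index, if $\ell$ is not the residue characteristic and the value group is not $\ell$-divisible. Recently Matsukawa \cite{Mt} proved it for all algebras over two-dimensional local fields, using higher class field theory and topological cyclic homology.

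In this paper we show that tameness can be dropped altogether in dimension three. For a prime $\ell\ne\chr(k)$, let $\dim_\ell k$ be the cohomological $\ell$-dimension of the field $k$. For $p=\chr(k)$ we use Kato's definition: $\dim_pk\le q$ means that $[k:k^p]\le p^q$ and $H^{q+1}_p(k')=0$ for all finite extensions $k'/k$. We prove that \emph{\eqref{cong} holds for every $D$ if $\dim_pF\le3$, where $p=\chr(\ov F)$} (Th.~\ref{main}). It fails in dimension four (Ex.~\ref{four}). We then prove that \emph{if $\ind(D)$ is a power of any prime $\ell$ with $\dim_\ell F\le3$, then}
$$
\SK(D)\ \cong\ \SK(\gr(D))\ \cong\ \SK(\ov D),
$$
\emph{and these groups are trivial unless the value group is $\ell$-divisible and $\dim_\ell\ov F=3$} (Th.~\ref{iso}). We do not prove Suslin's conjecture in general. The case left open here contains the whole conjecture, as one sees from $F=k((t^{\mathbb Q}))$.

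The hardest algebras are those for which the value group is divisible and $[\ov F:\ov F^p]=p^3$. They occur, for instance, at the $p$-adic valuations of the function field of a complex threefold. There the residue field has the same dimension as $F$, so induction on the dimension is not available. Instead we lift an element of $\SK(D)$ to $K_2$ with torsion coefficients, where its \'etale image can be made zero. We then show that such a class already vanishes in the topological cyclic homology of the valuation ring (Th.~\ref{TC}). That theorem holds in every dimension, in a range of degrees which contains $2$ exactly when the dimension is at most three. Defect is removed by passing to an ultrapower. Topological cyclic homology was applied to local division algebras by Hesselholt, Larsen and Lindenstrauss \cite{HLL}. The relative theory that we use is that of Bhatt, Morrow and Scholze \cite{BMS}, and the link between the Segal conjecture and bounds of Lichtenbaum--Quillen type is developed by Mathew in \cite{Ma}.

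Section~\ref{prel} collects the facts about valuations that we need, and Section~\ref{graded} treats graded division algebras. Section~\ref{tcsec} contains the theorem on topological cyclic homology. The main results are proved in Section~\ref{wild}. Two technical statements are deferred to appendices: a form of the Segal conjecture to Appendix~\ref{segal}, and a bound for the dimension of an ultrapower to Appendix~\ref{ultra}.

\section{Valued division algebras}\label{prel}

Throughout, $F$ is a field with a henselian valuation $v$, and $D$ is a central division algebra over $F$. As in \cite{HW}, we write $V_D$, $M_D$, $\ov D$, $\Gamma_D$ and $\gr(D)$ for the valuation ring, its maximal ideal, the residue algebra, the value group and the associated graded algebra. The image of $x\in D^*$ in $\gr(D)^*$ is $\widetilde x$. A field is \emph{$p$-special} if all its finite separable extensions have $p$-power degree.

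We use the norm residue theorem and the Bloch--Gabber--Kato theorem \cite{BK} freely. We also use the following theorem of Izquierdo and Lucchini Arteche (\cite{IL}, Main Theorem, applied over a maximal prime-to-$\ell$ extension).
\begin{enumerate}
\item[(N)] If $\dim_\ell k\le q+1$ and $A$ is a central simple $k$-algebra of $\ell$-power index, then $K_q^M(k)$ is generated by the norms from the finite splitting fields of $A$.
\end{enumerate}
For $q=0$ this says that $A$ is split. For $q=1$ it says that $\Nrd_A$ is onto; since this holds over all finite extensions, $\SK(A)=1$ by Yanchevski\u\i's theorem (\cite{Y}; \cite{Dr}, \S23).

The dimension of henselian fields is studied in \cite{ILM}. We need only the easy inequality.

\begin{lemma}\label{dim}
Suppose $\dim_\ell F\le q$, and let $r=\dim_{\mathbb F_\ell}\Gamma_F/\ell\Gamma_F$. Then $r\le q$ and $\dim_\ell\ov F\le q-r$.
\end{lemma}

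\begin{proof}
For $\ell\ne\chr(\ov F)$ this is standard (see \cite{So}). Let $\ell=p=\chr(\ov F)$. Modulo $p$ and the symbols having an entry in $1+M_F$, the ring $K^M_*(F)$ is a free $K^M_*(\ov F)/p$-module. A base is given by the products of distinct $t_i$, where the $v(t_i)$ form a base of $\Gamma_F/p\Gamma_F$. As $K^M_{q+1}(F)/p=0$, we get $r\le q$ and $K^M_{q-r+1}(\ov F)/p=0$. Hence $[\ov F:\ov F^p]\le p^{q-r}$.

Let $k'/\ov F$ be finite and let $k''/k'$ be an Artin--Schreier extension. Lift these to extensions $F''/F'/F$ of the same degrees. The norm $K^M_q(F'')/p\to K^M_q(F')/p$ is onto \cite{KK}. Taking the coefficient of $\{t_1,\dots,t_r\}$, we see that the norm $K^M_{q-r}(k'')/p\to K^M_{q-r}(k')/p$ is onto. By the projection formula, $H_p^{q-r+1}(k')=0$.
\end{proof}

\begin{lemma}\label{norm}
The center $Z$ of $\gr(D)$ is purely inseparable over $\gr(F)$. The integer $e=\ind(D)/\ind(\gr(D))$ is a power of the characteristic exponent of $\ov F$, and
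$\widetilde{\Nrd_D(x)}=\Nrd_{\gr(D)}(\widetilde x)^e$ for all $x\in D^*$.
\end{lemma}

\begin{proof}
Let $f\in\gr(F)[t]$ be the homogenized image of the reduced characteristic polynomial of $x$. By \cite{HW}, Prop.~4.2, it is a power of the minimal polynomial of $\widetilde x$ over $\gr(F)$. If $\widetilde x\in Z$, Wedderburn's factorization theorem gives $f=(t-\widetilde x)^{\ind(D)}$. This proves the first assertion, and the second follows from Ostrowski's theorem. For general $x$ it follows that $f$ is a power of the minimal polynomial of $\widetilde x$ over $Z$. Comparing degrees, $f$ is the $e$-th power of the reduced characteristic polynomial of $\widetilde x$.
\end{proof}

Thus $x\mapsto\widetilde x$ induces a map $\SK(D)\to\SK(\gr(D))$ for every $D$. Its kernel $C(D)$ is the image of $(1+M_D)\cap D^{(1)}$, and \eqref{cong} says that $C(D)=1$.

The coordinates of $x\in D$ in a fixed $F$-base have the form $\Trd_D(xa)$, and $v(\Trd_D(y))\ge v(y)$ for all $y$. Hence
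\begin{equation}\label{bounded}
\text{$v(x)$ differs from the least value of a coordinate by a bounded amount.}
\end{equation}

\begin{lemma}\label{open}
Let $v$ be nontrivial. Every element of $D^{(1)}$ close enough to $1$ lies in $D'$, and every element of $F^*$ close enough to $1$ lies in $\Nrd_D(1+M_D)$.
\end{lemma}

\begin{proof}
Let $(a_i)$ be an $F$-base of $D$. The differential at $1$ of the morphism $(g_i)\mapsto\prod[a_i,g_i]$ has as image the span of the additive commutators. This is the Lie algebra of $\operatorname{SL}_1(D)$. The morphism $\Nrd_D$ is also smooth at $1$. Now apply the implicit function theorem for henselian fields and \eqref{bounded}.
\end{proof}

\begin{lemma}\label{special}
Let $p=\chr(\ov F)>0$. Let $F_1$ be the fixed field of a $p$-Sylow subgroup of the absolute Galois group of $F$, and write $D\otimes_FF_1=M_m(D_1)$ with $D_1$ a division algebra. Then $C(D)$ embeds in $C(D_1)$.
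\end{lemma}

\begin{proof}
By Hensel's lemma, elements of $(1+M_D)\cap D^{(1)}$ have roots of every order prime to $p$ in this group. Since $\SK(D)$ has finite exponent, $C(D)$ is a $p$-group. So it embeds in $\SK(D_1)$, by transfer.

Let $x\in1+M_D$ have minimal polynomial $f$ over $F$. With $t$ acting as $x$, the $D_1[t]$-module $D_1^m$ is a sum of cyclic modules defined by monic divisors $g_i$ of $f$. The Dieudonn\'e determinant of $x$ is the class of $\prod(-1)^{\deg g_i}g_i(0)$. By Gauss's lemma $g_i\in V_{D_1}[t]$. Its residue divides a power of $t-1$, so it is a power of $t-1$. Hence the product lies in $1+M_{D_1}$.
\end{proof}

\section{Reduced Whitehead group of a graded division algebra}\label{graded}

The next proposition is a graded form of Soman's theorem \cite{So}. We give the proof because we need it for $\ell=\chr(E_0)$ as well.

\begin{proposition}\label{grprop}
Let $E$ be a graded division algebra of $\ell$-power index with center $Z$. Suppose that $r=\dim_{\mathbb F_\ell}\Gamma_Z/\ell\Gamma_Z$ is $1$, $2$ or $3$, and that $\dim_\ell Z_0\le3-r$. Then $\SK(E)=1$.
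\end{proposition}

\begin{proof}
The $\ell$-group $\Gamma_E/\Gamma_Z$ is generated by $r$ elements. It maps onto $G=\operatorname{Gal}(Z(E_0)/Z_0)$. The kernel has order $\delta^2$, where $\delta=\ind(E)/(\ind(E_0)|G|)$, and it carries a nondegenerate alternating pairing \cite{TW}. Put $\widetilde N=N_{Z(E_0)/Z_0}\circ\Nrd_{E_0}$. By \cite{HW}, Th.~3.4, $\widetilde N$ maps $E^{(1)}$ into $\mu_\delta(Z_0)$, and there is an exact sequence
$$
\SK(E_0)\longrightarrow\ker\widetilde N/[E_0^*,E^*]\longrightarrow\widehat H^{-1}(G,\Nrd_{E_0}(E_0^*)).
$$

If $r=1$, then $G$ is cyclic, and the outer terms vanish by (N) and Hilbert~90. If $r\ge2$, then by (N) no finite extension of $Z_0$ has $\ell$-torsion in its Brauer group. So $E_0$ is a field and $E_0^*$ is a cohomologically trivial $G$-module. In both cases $\ker\widetilde N\subseteq E'$. It remains to show that $\widetilde N(E')$ contains an element of order $\delta$.

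If $r=1$, the pairing forces $\delta=1$. If $r=3$, then $G=1$, and the pairing forces $\Gamma_E/\Gamma_Z$ to have two generators. So we may assume that $E_0$ is a field and that $\Gamma_E/\Gamma_Z$ is generated by the degrees of $a,b\in E^*$. By the elementary divisor theorem we may choose them so that their images $\sigma,\tau$ give $G=\langle\sigma\rangle\times\langle\tau\rangle$. Let $m,m'$ be the orders of $\sigma,\tau$. The degrees of $a^m$ and $b^{m'}$ generate the kernel above, so the root of unity $[a^m,b^{m'}]$ has order $\delta$. Finally,
$$
[a^m,b^{m'}]=\prod_{0\le i<m,\ 0\le j<m'}\sigma^i\tau^j([a,b])=\widetilde N([a,b]).\qedhere
$$
\end{proof}

\begin{corollary}\label{grcor}
Let $\ind(D)$ be a power of $\ell$, and let $\dim_\ell F\le3$. If $\Gamma_F\ne\ell\Gamma_F$, then $\SK(\gr(D))=\SK(\ov D)=1$. If $\Gamma_F=\ell\Gamma_F$, then $\Gamma_D=\Gamma_F$ and $\SK(\gr(D))\cong\SK(\ov D)$.
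\end{corollary}

\begin{proof}
The first case follows from Lemma~\ref{dim}, Prop.~\ref{grprop} and (N). In the second, $\gr(D)$ is unramified over its center, and \cite{HW}, Cor.~3.6(i) applies.
\end{proof}

\section{Topological cyclic homology of a valuation ring}\label{tcsec}

Fix a prime $p$. For a division algebra $A$ put
$$
\Psi(A)=L_{K(1)}K(A)\ \text{ if }\chr(A)=0,\qquad \Psi(A)=\TC(A)\ \text{ if }\chr(A)=p.
$$
We use cyclotomic spectra as in \cite{NS}, and $\T$ is the circle group. Quotients of spectra are cofibers, and Hochschild homology is derived.

In this section $F$ satisfies the following hypothesis.
\begin{enumerate}
\item[(H$_d$)] $F$ is spherically complete, $\Gamma_F=\mathbb R$, $\chr(\ov F)=p$ and $[\ov F:\ov F^p]\le p^d$. Some nonzero $\pi\in M_F$ has a compatible system of $p$-power roots in $F$. If $\chr(F)=p$, then $[F:F^p]$ is finite.
\end{enumerate}

\begin{theorem}\label{TC}
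Assume $(\mathrm H_d)$, and let $i\ge d-1$. If an element of $K_i(V_D;\QZ)$ vanishes in $\Psi_i(D;\QZ)$, then it vanishes in $\TC_i(V_D;\QZ)$.
\end{theorem}

The ring $V_D$ need not be an Azumaya algebra, but its very short truncations are Azumaya over their centers. The Frobenius map will move every question about $V_D$ to such a truncation.

Let $P$ be the monoid of nonnegative elements of $\mathbb Z[1/p]$, and write $z^a$, $a\in P$, for the monomials of the spherical monoid ring $\SP$. Make $V_F$ an $\SP$-algebra by $z^a\mapsto\pi^a$. For $0<m\in P$ put
$$
B_m=\SP/z^m,\qquad k_m=\Fp[P]/z^m,\qquad \Lambda_m=V_D/\pi^mV_D.
$$

\begin{lemma}\label{trunc}
After $\pi$ is replaced by one of its roots, the following hold for all $m\le1$.
\begin{enumerate}
\item[(i)] $\Lambda_m$ is an Azumaya algebra over a commutative $k_m$-algebra $S$ which is finite free over $V_F/\pi^m$.
\item[(ii)] There is a map $S_1=k_m[y_1,\dots,y_e]\to S$, with $e\le d$, which is relatively perfect. That is, the relative Frobenius $S\otimes^L_{S_1,\mathrm{Fr}}S_1\to S$ is an isomorphism.
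\item[(iii)] $\HH_j(\Lambda_m/k_m)$ is a finite free $S$-module, and is zero for $j>d$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $F$ is spherically complete and $\Gamma_F=\mathbb R$, the space $D$ has an orthonormal base. So $V_D$ is finite free over $V_F$, and $V_D/M_FV_D=\ov D$. Now $\ov D$ is Azumaya over its center $L$, and $\ov F$ is the direct limit of the $V_F/\pi^m$ as $m\to0$. This finitely presented structure descends to a stage of the limit at which $p=0$. That gives (i), with $S/M_FS=L$.

Let $y_1,\dots,y_e\in S$ lift a $p$-base of $L$. Consider the additive map
$$
f\colon(S/\pi^{m/p})^{p^e}\to S,\qquad (a_I)\mapsto\textstyle\sum a_I^p\,y^I\qquad(0\le I_j<p).
$$
Every nonzero element of $S$ is an element of $V_F$ times a unit, so it has a well-defined value. The map $f$ multiplies the least value of a coordinate by $p$, so it is injective. Every nonzero $s\in S$ admits an $a$ with $v(s-f(a))>v(s)$. Spherical completeness shows that $v(s-f(a))$ attains its maximum, so $f$ is onto. The Frobenius of $S_1$ is the projection to $S_1/z^{m/p}$ followed by a free extension with base $y^I$. Since $S$ is flat over $k_m$, this proves (ii).

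A relatively perfect map has zero cotangent complex (\cite{GR}, Lemma~6.5.13). Hence $\HH(S/k_m)=\HH(S_1/k_m)\otimes_{S_1}S$, whose homotopy is an exterior algebra on $e$ generators. Part (iii) follows by Morita invariance after a finite \'etale extension of the local ring $S$ that splits $\Lambda_m$.
\end{proof}

From now on $\pi$ is as in the lemma. Give $\SP$ the trivial $\T$-action and the Frobenius $z\mapsto z^p$. Then
$$
X=\THH(V_D)\otimes_{\THH(\SP)}\SP
$$
is a cyclotomic spectrum. The map $\THH(V_D)\to X$ is an equivalence modulo $p$, since $\Fp[P]$ is perfect (\cite{BMS}, \S11.1). Recall also from \cite{BMS}, \S6 that $\pi_*\THH(\Fp)^{h\T}=\mathbb Z_p[u,t]/(ut-p)$, with $|u|=2$ and $|t|=-2$. For $m\le1$, the spectrum $X/z^m$ is a $\THH(\Fp)$-module, and its quotient by $u$ is $\HH(\Lambda_m/k_m)$. The following is proved in Appendix~\ref{segal}.

\begin{proposition}\label{seg}
For $m\le1$, the cofiber of $\ph\colon X/z^{m/p}\to(X/z^m)^{tC_p}$ has no homotopy in degrees above $d-2$.
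\end{proposition}

Define
$$
\TC^\natural=\fib\big(\ph-\can\colon X^{h\T}[1/z]\longrightarrow(X^{t\T})^\wedge_p[1/z]\big).
$$
Th.~\ref{TC} is the combination of the next two lemmas.

\begin{lemma}\label{inj}
The map $\TC_i(V_D;\QZ)\to\TC^\natural_i(\QZ)$ is injective for $i\ge d-1$.
\end{lemma}

\begin{proof}
Let $N=X^{h\T}/p$ and $M=X^{t\T}/p$. Put
$$
N_m=N\otimes_{\SP}\big(z^{-m}\SP/\SP\big)\ \simeq\ (X/z^m)^{h\T}/p,
$$
and define $M_m$ likewise. For $m\le m'$ there are transition maps $\iota\colon N_m\to N_{m'}$, with colimit $N_\infty=N[1/z]/N$; the same holds for $M$. They commute with $\can\colon N_m\to M_m$ and with $\ph\colon N_m\to M_{pm}$. The cofiber of $\TC(V_D)/p\to\TC^\natural/p$ is the fiber of $\ph-\can\colon N_\infty\to M_\infty$. It suffices to show that this fiber has no homotopy in degrees $\ge d$. That is, we must show that $\ph-\can$ is bijective on $\pi_j$ for $j>d$ and injective for $j=d$.

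Suppose $pm\le1$. By Prop.~\ref{seg}, the cofiber of $\ph\colon N_m\to M_{pm}$ lies in degrees $\le d-1$. The same then holds for all $m$, by filtering according to the order of the pole. So for $j\ge d$ we can define
$$
C=\ph^{-1}\can\colon\ \pi_jN_m\longrightarrow\pi_jN_{m/p}.
$$
This operator commutes with $\iota$, and $\ph-\can=\ph(1-C)$ on $\pi_jN_\infty$.

Since $p=ut$ and $t$ is invertible on Tate constructions, $\can\colon N_1\to M_1$ factors as
\begin{equation}\label{factor}
N_1\longrightarrow(X/z)^{h\T}/u=\HH(\Lambda_1/k_1)^{h\T}\longrightarrow(X/z)^{t\T}/u\simeq M_1.
\end{equation}
By Lemma~\ref{trunc}(iii), the middle term has no homotopy above degree $d$, and its $\pi_d$ is $\HH_d(\Lambda_1/k_1)$. So for $j>d$ the operator $C$ kills $\pi_jN_1$. As $C$ divides the level by $p$, it is locally nilpotent on $\pi_jN_\infty$. Hence $1-C$ is bijective.

Now let $x\in\pi_dN_\infty$ satisfy $Cx=x$. For some power $m$ of $p$, it comes from an $x_m\in\pi_dN_m$ with $\iota Cx_m=x_m$. The elements $x_{m/p^k}=C^kx_m$ are then compatible under $\iota$. Thus $x_1$ comes from arbitrarily small levels, so it is killed by $z^a$ for every $a>0$. A free $V_F/\pi$-module has no nonzero element with this property. Therefore $x_1$ maps to zero in $\HH_d(\Lambda_1/k_1)$. By \eqref{factor}, $Cx_1=0$, and so $x_1=\iota Cx_1=0$.
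\end{proof}

\begin{lemma}\label{local}
The map $K(V_D)\to(\TC^\natural)^\wedge_p$ factors through $\Psi(D)$.
\end{lemma}

\begin{proof}
Suppose $\chr(F)=p$. Then $X/u=\HH(V_D/\Fp[P])$ is bounded, because it is bounded modulo $z$ and after inverting $z$. The spectrum $X^{h\T}/p$ is an extension of shifts of $X^{h\T}/t=X$ and $(X/u)^{h\T}$, while $X^{t\T}/p=(X/u)^{t\T}$. So both commute with inverting $z$. This gives $\TC^\natural/p\simeq\TC(D)/p$.

Suppose $\chr(F)=0$. Then $D=V_D[1/p]$. For any ring $R$ one has $L_{K(1)}K(R)\simeq L_{K(1)}K(R[1/p])$ (\cite{BCM}, Th.~1.1). So it suffices to show that $\TC^\natural/p$ is $K(1)$-local. Equivalently, we need $\TC^\natural\otimes U=0$, where $U$ is the cofiber of a $v_1$-self map of $\mathbb S/p$. The fiber of $\can$ is $\Sigma X_{h\T}$, and $X[1/z]$ is rational. Hence it is enough to show that $z$ is nilpotent on $(X\otimes U)^{t\T}$.

Let $\lambda$ be a character of $\T$ with kernel $C_p$, and let $a\colon S^0\to S^\lambda$ be the inclusion. The Euler class of $\lambda$ is zero in $H^2(B\T,\Fp)$, so $a$ is null on $\Fp$-modules. By the Lichtenbaum--Quillen theorem for $\mathbb Z$, the $K(\mathbb Z)$-module $K(\mathbb Z)\otimes U$ is bounded. It is thus a finite extension of shifted $\Fp$-modules, and some power $a^n$ is null on it. The trace makes $X$ a $K(\mathbb Z)$-module in spectra with $\T$-action. So $a^n$ is null on $X\otimes U$, and $X\otimes U$ is a retract of $X\otimes U\otimes S(n\lambda)_+$.

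The unit sphere $S(n\lambda)$ is built from finitely many cells of type $\T/C_p$. Hence the $\SP$-module $(X\otimes U)^{t\T}$ is a retract of a finite extension of shifts of $X^{tC_p}\otimes U$. For large $k$ we have $\pi^k\in pV_F$. So $z^{pk}=\ph(z^k)$ acts on $X^{tC_p}$ as a multiple of $p$, and it is nilpotent on $X^{tC_p}\otimes U$.
\end{proof}

\section{$\SK$ of a wild division algebra and its associated graded algebra}\label{wild}

For a ring $R$ we use the Bockstein sequence
$$
0\to K_2(R)\otimes\QZ\to K_2(R;\QZ)\overset{\beta}{\to}K_1(R)[p^\infty]\to0.
$$
Let $K^{\inf}$ be the fiber of $K\to\TC$. It is invariant under nilpotent extensions of rings \cite{DGM}, and $K^{\inf}/p$ commutes with direct limits (\cite{CMM}, Th.~G). Therefore
\begin{equation}\label{dgm}
K^{\inf}(R)/p\ \simeq\ K^{\inf}(R/I)/p\quad\text{if $I$ is a directed union of nilpotent ideals.}
\end{equation}

\begin{lemma}\label{K2}
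Let $k$ be a field of characteristic $0$ or $p$ with $\dim_pk\le3$. Let $A$ be a central division $k$-algebra whose index $n$ is a power of $p$.
\begin{enumerate}
\item[(i)] Every element of $\SK(A)$ is $\beta(\xi)$ for some $\xi$ which vanishes in $\Psi_2(A;\QZ)$.
\item[(ii)] If $\chr(k)=p$, then $K_2(A)\otimes\QZ\to\TC_2(A;\QZ)$ is bijective, and $K_3(A;\QZ)\to\TC_3(A;\QZ)$ is onto.
\end{enumerate}
\end{lemma}

\begin{proof}
The functor $k'\mapsto\Psi(A\otimes_kk')/p^s$ satisfies Galois descent. Indeed, it is a natural summand of the same theory of the Severi--Brauer variety, and one applies \cite{CM}, Th.~7.14, or \cite{GH}. By Morita invariance its stalk at a separable closure $k_s$ is the same as for $A=k$. On stalks, the map induced by $k\to A$ is multiplication by $n$.

Let $\chr(k)=0$. The descent spectral sequence gives an exact sequence
$$
0\to H^2(k,\QZ(2))\to\Psi_2(A;\QZ)\to H^0(k,\QZ(1)).
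$$
The last map sends the image of $\xi$ to $\Nrd_A(\beta(\xi))$. By the Merkurjev--Suslin theorem the first group is $K_2(k)\otimes\QZ$. It is divisible, so $K_2(k)\otimes\QZ$ maps onto it through $K_2(A)\otimes\QZ$. Thus any lift of an element of $\SK(A)$ can be corrected as required.

Let $\chr(k)=p$. The homotopy sheaves are $\nu(i)=K^M_i(k_s)\otimes\QZ$ \cite{GH}. Our hypothesis gives $H^1(k,\nu(3))=0$ and $\nu(4)=0$. So for $i=2,3$,
$$
\TC_i(A;\QZ)=H^0(k,\nu(i))=K_i^M(k)\otimes\QZ.
$$
The composite $K_i^M(k)\otimes\QZ\to K_i(A)\otimes\QZ\to\TC_i(A;\QZ)$ is multiplication by $n$. This gives both surjectivity statements, and hence (i).

For $i=2$ the first map of this composite is onto, as $K_2(k)\to K_2(A)$ has torsion cokernel. So for injectivity we must show that it kills the $n$-torsion. It is enough to show that the image of $K_2(k)$ lies in $nK_2(A)$. By (N) it suffices to treat $N_{k'/k}(c)$, where $k'$ splits $A$. Its image is the transfer of the image of $c$ in $K_2(A\otimes k')=K_2(k')$, and the latter is $nc$.
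\end{proof}

We first treat valuations of rank one.

\begin{proposition}\label{rankone}
Let $v$ have rank one, let $\chr(\ov F)=p$, and let $\dim_pF\le3$. Then $C(D)=1$.
\end{proposition}

\begin{proof}
By Lemma~\ref{special} we may assume that $F$ is $p$-special. Then $\ind(D)$ is a power of $p$, the field $\ov F$ is infinite, and $\Gamma_F$ is dense in $\mathbb R$.

Step 1. We construct a field satisfying $(\mathrm H_3)$. Let $F_{\mathcal U}$ be the ultrapower of $F$ for a nonprincipal ultrafilter on $\mathbb N$. For $a=(a_j)$ put $v(a)=\lim_{\mathcal U}v(a_j)\in[-\infty,\infty]$. Let
$$
F^\sharp=\{a:v(a)>-\infty\}\big/\{a:v(a)=\infty\}.
$$
This valued extension of $F$ has value group $\mathbb R$, and it is spherically complete by countable saturation. Choose $a_j\in F$ with $p^jv(a_j)\to1$. Then $\pi=(a_j^{p^j})$ has value $1$ and has compatible $p$-power roots. By Prop.~\ref{updim}, $\dim_pF_{\mathcal U}\le3$. Both $F^\sharp$ and its residue field are residue fields of henselian valuations on $F_{\mathcal U}$. So they have dimension at most $3$, by Lemma~\ref{dim}.

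Apply the same construction to $D$. By \eqref{bounded} the result is $D^\sharp=D\otimes_FF^\sharp$, which is therefore a division algebra. Let $R$ be its valuation ring and $\Delta$ its residue algebra.

Step 2. Let $x\in(1+M_D)\cap D^{(1)}$. Since $D^{\sharp*}=F^{\sharp*}R^*$, the class $[x]\in K_1(R)$ is killed by $\ind(D)$. Choose $\xi\in K_2(R;\QZ)$ with $\beta(\xi)=[x]$. The maps
$$
K_2(V_{F^\sharp})\otimes\QZ\to K_2(F^\sharp)\otimes\QZ\to K_2(D^\sharp)\otimes\QZ
$$
are onto, the first because the value group is divisible. By Lemma~\ref{K2}(i) we can therefore choose $\xi$ to vanish in $\Psi_2(D^\sharp;\QZ)$. By Th.~\ref{TC} with $d=3$, it then vanishes in $\TC_2(R;\QZ)$.

Step 3. Let $R_N=R/\pi^NR$. By \eqref{dgm} there is an exact sequence, with coefficients in $\QZ$,
$$
K_3(\Delta)\oplus\TC_3(R_N)\to\TC_3(\Delta)\to K_2(R_N)\to K_2(\Delta)\oplus\TC_2(R_N).
$$
The last map is injective by Lemma~\ref{K2}(ii). As $x$ has residue $1$, the image of $\xi$ in $K_2(\Delta;\QZ)$ lies in $K_2(\Delta)\otimes\QZ$. It vanishes in $\TC_2$, so it is zero, again by Lemma~\ref{K2}(ii). Hence $\xi$ vanishes over $R_N$, and $x$ is trivial in $K_1(R_N)$.

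The ring $R_N$ is local with infinite residue algebra, so $K_1(R_N)$ is the abelianization of $R_N^*$. Thus $x\in[R^*,R^*](1+\pi^NR)$. Represent the finitely many elements in this expression by sequences, and take a suitable index. We obtain $x=cy$ in $D$, with $c\in D'$ and $v(y-1)>N-1$. Here $y\in D^{(1)}$. For large $N$, Lemma~\ref{open} gives $y\in D'$.
\end{proof}

\begin{proposition}\label{lift}
Let $F$ be as in Prop.~\ref{rankone}, with $\Gamma_F=p\Gamma_F$, and let $\ind(D)$ be a power of $p$. Then every $a\in\ov D^{(1)}$ lifts to $D^{(1)}$.
\end{proposition}

\begin{proof}
By Lemma~\ref{open}, choose $0\ne\pi\in M_F$ with $1+\pi V_F\subseteq\Nrd_D(1+M_D)$. By Lemma~\ref{K2}(i), the class $[a]$ is the Bockstein of the image of some $\eta\in K^{\inf}_2(\ov D;\QZ)$. By \eqref{dgm} we may view $\eta$ as a class over $V_D/\pi$. The Bockstein of its image there is the class of a unit $b\in V_D^*$. After multiplying by commutators, we may assume that $b$ lifts $a$.

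Let $W$ be the strict henselization of $V_F$. The center $L$ of $\ov D$ is purely inseparable over $\ov F$, so $\ov D\otimes_{V_F}W$ is a matrix algebra over $L_s$. Now $K^{\inf}(L_s)/p=0$ by \cite{GL} and \cite{GH}. So \eqref{dgm} shows that $\eta$ vanishes over $(V_D\otimes W)/\pi$. Hence, stably, $b$ is a product of elementary matrices and a matrix $1+\pi c$ over $V_D\otimes W$. The powers of $c$ are bounded, so its eigenvalues are integral. It follows that $\Nrd_D(b)\in1+\pi V_F$. Multiplying $b$ by a suitable element of $1+M_D$ gives the required lift.
\end{proof}

To pass to arbitrary valuations we argue along the prime ideals $\fp$ of $V_F$. Let $v_\fp$ be the coarsening of $v$ defined by $\fp$. Let $\Gamma_\fp$ be its value group on $F$, and let $M_\fp$ and $D_\fp$ be its maximal ideal and residue algebra on $D$. For $\fq\subset\fp$, the valuation $v_\fp$ induces a henselian valuation on the center of $D_\fq$, for which $D_\fq$ has residue algebra $D_\fp$. This center has dimension at most $\dim_pF$, by Lemma~\ref{dim}.

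Suppose $\ind(D)$ is a power of $p$ and $\Gamma_\fq=p\Gamma_\fq$. Then $D^*$ is generated by $F^*$ and the $v_\fq$-units, so $D'$ maps onto $D_\fq'$. Moreover, by Lemma~\ref{norm}, every $v_\fq$-unit $b$ satisfies
\begin{equation}\label{res}
\ov{\Nrd_D(b)}=\Nrd_{D_\fq}(\ov b)^e,
\end{equation}
where $e$ is a power of the characteristic exponent of $D_\fq$.

\begin{lemma}\label{zorn}
Let $Y$ be a nonempty subset of $M_D$, and let $\mathcal W$ be the set of primes $\fp$ such that $Y$ meets $M_\fp$. Suppose that a prime $\fq$ lies in $\mathcal W$ whenever
\begin{enumerate}
\item[(a)] it is an intersection of strictly larger members of $\mathcal W$, or
\item[(b)] it is the immediate predecessor of a member of $\mathcal W$.
\end{enumerate}
Then $0\in Y$.
\end{lemma}

\begin{proof}
By (a), $\mathcal W$ has a least member $\fp$. Let $y\in Y\cap M_\fp$. If $y\ne0$, there is a largest prime $\fq$ with $y\notin M_\fq$. It is the immediate predecessor of $\fp$, which contradicts (b).
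\end{proof}

\begin{theorem}[Congruence Theorem]\label{main}
Let $F$ be a henselian field with $\chr(\ov F)=p>0$ and $\dim_pF\le3$. Then $(1+M_D)\cap D^{(1)}\subseteq D'$ for every central division algebra $D$ over $F$.
\end{theorem}

\begin{proof}
By Lemma~\ref{special} we may assume that $\ind(D)$ is a power of $p$. Let $x\in(1+M_D)\cap D^{(1)}$. We apply Lemma~\ref{zorn} to
$$
Y=\{y-1:\ y\in xD'\cap(1+M_D)\}.
$$
If $\Gamma_\fq\ne p\Gamma_\fq$, then $\fq\in\mathcal W$ by Cor.~\ref{grcor} applied to $v_\fq$. So assume $\Gamma_\fq=p\Gamma_\fq$. By \eqref{res}, each such $y$ has residue $\ov y\in D_\fq^{(1)}$. We must find one with $\ov y\in D_\fq'$.

In case (a), $\ov y$ can be taken arbitrarily close to $1$, and Lemma~\ref{open} applies. In case (b), we can take $\ov y$ to be a $1$-unit for a henselian valuation of rank one. Then $\ov y\in D_\fq'$ by Prop.~\ref{rankone} if the residue characteristic of that valuation is $p$, and by \cite{HW}, Th.~B.1 if it is $0$.
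\end{proof}

Since $\SK(D)$ is the product of the groups $\SK$ of the primary components of $D$, the restriction on the index in the next theorem costs nothing in computations.

\begin{theorem}\label{iso}
Let $F$ be a henselian field and $\ell$ a prime with $\dim_\ell F\le3$. Let $D$ be a central division algebra over $F$ of $\ell$-power index. Then
$$
\SK(D)\ \cong\ \SK(\gr(D))\ \cong\ \SK(\ov D).
$$
These groups are trivial if $\dim_\ell\ov F\le2$, and in particular if $\Gamma_F\ne\ell\Gamma_F$.
\end{theorem}

\begin{proof}
By Cor.~\ref{grcor} and (N), only the first isomorphism needs proof. If $\ell\ne\chr(\ov F)$, it is \cite{HW}, Th.~4.8. Let $\ell=p=\chr(\ov F)$. Injectivity is Th.~\ref{main}. For surjectivity we may assume $\Gamma_F=p\Gamma_F$, and we must lift a given $a\in\ov D^{(1)}$ to $D^{(1)}$. Apply Lemma~\ref{zorn} to
$$
Y=\{\Nrd_D(b)-1:\ b\in V_D^*\text{ lifts }a\}.
$$

In case (a), \eqref{res} shows that $\Nrd_{D_\fq}(\ov b)$ can be taken arbitrarily close to $1$. By Lemma~\ref{open}, we can make it equal to $1$ by multiplying $b$ by an element of $1+M_D$.

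In case (b), let $\fp\in\mathcal W$ be the successor of $\fq$. Some lift $b$ has its image in $D_\fp^{(1)}$. This image lifts to $D_\fq^{(1)}$, by Prop.~\ref{lift} if $\chr(D_\fp)=p$ and by \cite{HW}, Th.~4.8 otherwise. Any further lift to $D$ is congruent to $b$ modulo $M_\fp$, so it lifts $a$. In both cases \eqref{res} gives $\fq\in\mathcal W$.
\end{proof}

\begin{corollary}\label{suslin}
Let $F$ be a henselian field with $\dim_\ell F\le3$ for all primes $\ell$. If $\SK$ vanishes for all central simple algebras over the finite extensions of $\ov F$, then it vanishes for all central simple algebras over $F$. In particular, Suslin's conjecture holds for $F$ if $\ov F$ is separably closed, or if $\dim_\ell\ov F\le2$ for all $\ell$.
\end{corollary}

\begin{example}\label{four}
Both theorems fail in dimension four. Let $F$ be the henselization of $\ov{\mathbb Q}_p(x_1,\dots,x_4)$ at the Gauss valuation, so that $\dim_pF\le4$. Let $D=(x_1,x_2)_p\otimes(x_3,x_4)_p$. The monomials in the standard generators span a $V_F$-order whose reduction is the field $\ov F(\ov x_1^{1/p},\dots,\ov x_4^{1/p})$. So $D$ is a division algebra, this order is $V_D$, and $\SK(\gr(D))=1$.

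Let $\zeta$ be a primitive $p^2$-th root of unity. The ring $V_D/(\zeta^p-1)$ is commutative and $D^*=F^*V_D^*$. Hence $D'\subseteq1+(\zeta^p-1)V_D$. But $\zeta\in(1+M_D)\cap D^{(1)}$ and $v(\zeta-1)<v(\zeta^p-1)$. So $\zeta\notin D'$.
\end{example}

\appendix

\section{The Segal conjecture for truncated valuation rings}\label{segal}

We prove Prop.~\ref{seg} by reducing it to the case of a polynomial ring. There it is a theorem of Hesselholt: for a smooth $\Fp$-algebra $A$, the Frobenius induces an equivalence $\THH(A)[1/u]\simeq\THH(A)^{tC_p}$ (\cite{He}, Prop.~6.6; \cite{BMS}, Cor.~8.18).

\begin{proof}[Proof of Prop.~\ref{seg}]
The ring $B_m$ is the spherical monoid ring of a pointed commutative monoid. So, like $\SP$, it is a cyclotomic $\THH(B_m)$-algebra with trivial action and Frobenius $z\mapsto z^p$. This endomorphism of $B_m$ is the projection onto $B_{m/p}$ followed by an isomorphism. For a $k_m$-algebra $\Lambda$ put
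$$
\cT(\Lambda)=\THH(\Lambda)\otimes_{\THH(B_m)}B_m,\qquad\cT'(\Lambda)=\cT(\Lambda)\otimes_{B_m}B_{m/p}.
$$
Then $\cT(\Lambda)/u=\HH(\Lambda/k_m)$. As $\ph(u)$ is a unit, the Frobenius induces a map
$$
\Phi_\Lambda\colon\cT'(\Lambda)[1/u]\longrightarrow\cT(\Lambda)^{tC_p},
$$
which is natural and Morita invariant. By base change, $\cT(\Lambda_m)=X/z^m$ and $\cT'(\Lambda_m)=X/z^{m/p}$.

By Lemma~\ref{trunc}(iii), $\cT'(\Lambda_m)/u$ lies in degrees $\le d$. The cofiber of $\cT'(\Lambda_m)\to\cT'(\Lambda_m)[1/u]$ is filtered by its shifts by $-2,-4,\dots$, so it lies in degrees $\le d-2$. Thus it suffices to show that $\Phi_{\Lambda_m}$ is an equivalence. Note that $\can(u)=pt^{-1}$ is zero in $\pi_2\THH(\Fp)^{tC_p}$. So a map of $\THH(\Fp)^{tC_p}$-modules is an equivalence if it is one modulo $\can(u)$.

Step 1. Let $\Lambda=k_m[y_1,\dots,y_e]$, and put $H=\THH(\Fp[y_1,\dots,y_e])$. Then $\cT(\Lambda)=H\otimes B_m$. By Hesselholt's theorem, $\Phi_\Lambda$ is identified with the map $H^{tC_p}\otimes B_m\to(H\otimes B_m)^{tC_p}$. This is an equivalence modulo $\can(u)$, because $H/u$ is bounded and $B_m$ is a sum of copies of $\mathbb S$.

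Step 2. Let $S_1\to S_2$ be a relatively perfect map of commutative $k_m$-algebras. Let $\Lambda$ be an $S_1$-algebra such that the modules $H_j=\HH_j(\Lambda/k_m)$ are flat over $S_1$ and almost all zero. We claim that
$$
\Phi_{\Lambda\otimes_{S_1}S_2}=\Phi_\Lambda\otimes_{S_1}S_2,
$$
where $S_1$ acts on the target through $S_1\to\cT(S_1)\overset{\ph}{\to}\cT(S_1)^{tC_p}$.

The cotangent complex of $S_1\to S_2$ vanishes. Hence $\THH(S_2)=\THH(S_1)\otimes_{S_1}S_2$, which proves the claim for the sources. For the targets we reduce modulo $\can(u)$ and use the finite Postnikov filtration of Hochschild homology. We are left with the maps
$$
H_j^{tC_p}\otimes_{S_1}S_2\longrightarrow(H_j\otimes_{S_1}S_2)^{tC_p}.
$$
Each homotopy group of $H_j^{tC_p}$ is $H_j$, with $S_1$ acting through $s\mapsto s^p$ (\cite{NS}, \S\S IV.1--IV.2). So on homotopy these maps are obtained by tensoring the relative Frobenius with $H_j$. They are therefore equivalences.

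Step 3. Let $S$ be as in Lemma~\ref{trunc}, and let $S'$ be a finite \'etale faithfully flat $S$-algebra that splits $\Lambda_m$. \'Etale maps are relatively perfect. So Steps~1 and~2 show that $\Phi_{S'}$ is an equivalence. By Morita invariance and Step~2, $\Phi_{\Lambda_m}\otimes_SS'$ is an equivalence. Hence so is $\Phi_{\Lambda_m}$.
\end{proof}

\section{The dimension of an ultrapower}\label{ultra}

\begin{proposition}\label{updim}
Let $F$ be a $p$-special field of characteristic $0$ or $p$ with $\dim_pF\le3$. Then $\dim_pF_{\mathcal U}\le3$ for every ultrapower $F_{\mathcal U}$ of $F$.
\end{proposition}

\begin{proof}
Every finite extension of $F_{\mathcal U}$ is an ultraproduct of finite extensions of $F$. In particular, $F_{\mathcal U}$ is $p$-special.

Let $\chr(F)=p$. The condition $[k:k^p]\le p^3$ is first order. In its presence $H^4_p(k)=0$ is first order too, since differential forms can be written in terms of a $p$-base. This settles the case.

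Let $\chr(F)=0$. Then $\mu_p\subset F$, and it suffices to show that every symbol in $K_4^M(F_{\mathcal U})/p$ vanishes. Let $k=\mathbb Q(\mu_p)(t_1,\dots,t_4)$ and $\theta=\{t_1,\dots,t_4\}$. By Rost's theorem (\cite{SJ}, Th.~1.21) there is a smooth projective $k$-variety with two properties. Its function field splits $\theta$ modulo $p$, and it has a closed point of degree prime to $p$ over every extension of $k$ that splits $\theta$. Choose a model $\mathcal X$ of it that is smooth over $\mathbb Q(\mu_p)$ and projective over $\mathbb G_m^4$.

Take $a\in(F^*)^4$. Embed $k$ in $F((s_1))\cdots((s_4))$ by $t_i\mapsto a_i+s_i$. This field splits $\theta$, so $\mathcal X$ has a point over an extension of it of degree prime to $p$. The residue field of that extension is $F$, as $F$ is $p$-special. By properness, the fiber $\mathcal X_a$ has an $F$-point. So $\mathcal X\to\mathbb G_m^4$ is onto on $F$-points, and hence on $F_{\mathcal U}$-points.

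The class of $\theta$ in $H^4(\mathcal X,\mu_p^{\otimes4})$ vanishes at the generic point of the smooth variety $\mathcal X$. It therefore vanishes at every point. So every symbol of degree four over $F_{\mathcal U}$ vanishes.
\end{proof}

\end{document}
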